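\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{\Large A stable Weyl invariant approach to tachyon cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we revisit the cosmology of a non-BPS $D3$-brane whose auxiliary world-volume metric is made dynamical.
We solve the homogeneous problem exactly, tachyon included, and find that the action used so far has a ghost or a gradient instability
on every flat FRW background, apart from one degenerate case. We then construct a new action, again classically equivalent to the DBI one, which uses
the tachyon as a clock and has neither instability on an open set of rolling solutions. For a positive cosmological constant we prove that those in which
the tachyon freezes at a finite value are non-linearly stable, so that exponential expansion persists when no symmetry is imposed.
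The proof covers every Weyl invariant, first derivative theory of scalar fields with positive short wavelength energy, and allows large inhomogeneities
if the Hubble rate is high enough.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The decay of an unstable $D$-brane is among the few time dependent processes that can be followed in string theory \cite{Sen}, and its cosmological
consequences have been explored for more than two decades. The earliest models coupled the DBI action for the tachyon minimally to gravity \cite{Gibbons},
and it was soon realised that they have difficulty in producing enough inflation \cite{KL}.

A different route starts from the action of Abou Zeid and Hull \cite{AZH}, which contains an auxiliary world-volume metric and is Weyl invariant for a three-brane.
This metric can be given dynamics of its own \cite{AZ}. Ward \cite{Ward} applied the idea to the non-BPS $D3$-brane with an Einstein term, and argued that
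the FRW scale factor decouples from the tachyon and grows exponentially when the cosmological constant is positive. That analysis was restricted to
homogeneous fields on a brane at rest. It did not determine the tachyon profile, and it did not address stability.

Stability is a serious concern, because a theory of this kind is a theory of massive gravity and generically contains the Boulware-Deser mode \cite{BD}.
The mode can be removed by a special choice of potential \cite{dRGT, Andrews}, but these potentials are not Weyl invariant.
At constant tension the model of \cite{Ward} belongs instead to the Ogievetsky-Polubarinov family. Mukohyama and Volkov \cite{MV} found radiation-like and bouncing
cosmologies in that family, and showed that most of its FRW solutions are unstable. On the other hand Celoria, Comelli and Pilo \cite{CCP} showed that all six modes
can be healthy in Lorentz violating massive gravity \cite{Dubovsky} if the background has $\rho+p>0$. These stability results are linear.
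Non-linear stability of exponential expansion is known for the vacuum and for a list of particular sources, including gauge fields, canonical scalars and
perfect fluids \cite{Friedrich, Ringstrom, LVK, Oliynyk}. General trace-free matter and elastic matter are both listed as open cases in \cite{LM}, and
the brane is a trace-free elastic medium.

In this note we wish to obtain exponential expansion as a stable outcome of the full field equations. We first reduce the homogeneous problem to that of a DBI brane
with a modified tension, correcting the expansion law of \cite{Ward} on the way. We then show that the original action is unstable, and that no action built from the
two metrics alone has a positive short wavelength energy. The remedy is to let the coupling depend on the surfaces of constant tachyon. Our main result is that the resulting theory has
exponentially expanding solutions, with a rapidly rolling tachyon, which are stable against all small non-linear perturbations. It follows from a
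theorem for a whole class of Weyl invariant theories. As far as we know, neither this theorem nor a non-linear stability result for a massive gravity with
six modes has appeared before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl invariant tachyon theory}
Let us place the brane in the warped background $h^{-1/2}\eta_{\mu\nu}dX^\mu dX^\nu+h^{1/2}g_{mn}dy^mdy^n$, with dilaton $\phi(y)$ and with the gauge field switched off.
We write $Z^I=(y^m,T)$ and $Y^A=(X^\mu,Z^I)$. After extracting a factor $h^{-1/2}$ from the induced metric, the DBI Lagrangian is $-W\sqrt{-\hat G}$ with
\begin{equation}
\hat G_{ab}=\eta_{\mu\nu}\partial_aX^\mu\partial_bX^\nu+m_{IJ}\partial_aZ^I\partial_bZ^J,\qquad
m=h\,g_{mn}dy^mdy^n+\lambda h^{1/2}dT^2,\qquad W=\frac{T_3e^{-\phi}V(T)}{h}>0 .
\end{equation}
Here $T_3$ is the tension, $\lambda$ the inverse string tension and $V$ the tachyon potential. We consider Lagrangians of the form
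\begin{equation}\label{eq:L}
\mathcal L=-W\sqrt{-\hat G}\,F ,
\end{equation}
where the scalar $F$ is invariant under Weyl rescalings of a world-volume metric $g_{ab}$. The choice made in \cite{AZH, Ward} is
$F_0=\frac14(g/\hat G)^{1/4}g^{ab}\hat G_{ab}$.

To generalise it we pick a clock $\Theta$, whose level surfaces are spacelike for both metrics. Our main interest is in $\Theta=T$, which
preserves every symmetry of the bulk; the use of the tachyon as time goes back to \cite{SenTime}. We also allow $\Theta=X^0$.
Let $(N,N^i,q_{ij})$ and $(\hat N,\hat N^i,\hat q_{ij})$ be the lapse, shift and spatial metric of $g$ and $\hat G$ in this foliation, and define
\begin{equation}
c=\frac{\hat N}{N}\left(\frac{q}{\hat q}\right)^{1/6},\qquad u^i=\frac{N^i-\hat N^i}{\hat N},\qquad
\Sigma=\left(\frac{q}{\hat q}\right)^{1/3}q^{ij}\hat q_{ij}-3 .
\end{equation}
The quantities $c$, $u^2=\hat q_{ij}u^iu^j$ and $\Sigma$ are Weyl invariant scalars, depending algebraically on $g$, $\hat G$ and $\partial\Theta$. Physically $c$ is the
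ratio of the two speeds of light. In these variables
\begin{equation}
F_0=\frac{c^2(1-u^2)+3+\Sigma}{4\sqrt c},
\end{equation}
and the new action we propose is
\begin{equation}\label{eq:F1}
F_1=1-\frac12\left(1-\frac1{\sqrt c}\right)^2-\frac{\epsilon}{2}u^2+\frac14\Sigma,\qquad 0<\epsilon\le\frac1{12}.
\end{equation}
At fixed $\hat G$ and $\Theta$, the conformal class of $g$ is parameterised by $c$, $u^i$ and the unimodular part of $q_{ij}$. Varying these in (\ref{eq:F1})
gives $c=1$, $u^i=0$ and $q_{ij}\propto\hat q_{ij}$. The only solution is therefore $g_{ab}\propto\hat G_{ab}$, where $F_1=1$.
Thus $F_1$ is classically equivalent to the DBI action in exactly the same sense as $F_0$, and the clock disappears when $g$ is eliminated.

As in \cite{Ward} we now make the metric dynamical,
\begin{equation}\label{eq:S}
S=\int d^4x\left[\frac{M^2}{2}\sqrt{-g}\,(R-2\Lambda)+\mathcal L\right].
\end{equation}
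Weyl invariance of $\mathcal L$ makes its stress tensor traceless, and so
\begin{equation}\label{eq:ricci}
R_{ab}=\Lambda g_{ab}+M^{-2}T_{ab},\qquad R=4\Lambda .
\end{equation}
This is the origin of the decoupling noticed in \cite{Ward}. It holds for inhomogeneous fields and for any motion of the brane.

For a flat FRW universe we take $ds^2=-N^2d\eta^2+b^2d\vec x^{\,2}$ and $X^i=x^i$, with $X^0$ and $Z^I$ functions of $\eta$. One may fix $N$ or $X^0$ by a choice of time coordinate,
but not both. Now $u^i=\Sigma=0$, so $F$ reduces to a function $f(c)$ and $\mathcal L=-W\hat Nf(\hat Nb/N)$. It is convenient to define
\begin{equation}
P(c)=-cf,\qquad \varrho(c)=cP_c-P=-c^2f_c ,
\end{equation}
where a subscript $c$ denotes a derivative. Varying $N$ gives the energy density $\rho=W\varrho/b^4$. Since $p=\rho/3$, the Bianchi identity implies
\begin{equation}\label{eq:friedmann}
W\varrho(c)=\rho_0={\rm const},\qquad H^2=\frac\Lambda3+\frac{\rho_0}{3M^2b^4},\qquad \frac{\ddot b}{b}=\frac\Lambda3-\frac{\rho_0}{3M^2b^4},
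\end{equation}
with dots referring to cosmic time $t$. Hence $H^2+\ddot b/b=2\Lambda/3$. The relation $H^2+3\ddot b/b={\rm const}$ obtained in \cite{Ward} is compatible with this only for constant $H$,
and the exponents $3/4$ found there should be $1/2$.

Let us set $H_0^2=|\Lambda|/3$ and $b_0^4=|\rho_0|/(M^2|\Lambda|)$. For $\Lambda<0$ we have $\rho_0>0$ and $b^2=b_0^2\sin2H_0t$, so the universe recollapses to a curvature
singularity. For $\Lambda>0$ the expanding solutions are
\begin{equation}\label{eq:b}
b^2=b_0^2\sinh2H_0t\quad(\rho_0>0),\qquad b^2\propto e^{2H_0t}\quad(\rho_0=0),\qquad b^2=b_0^2\cosh2H_0t\quad(\rho_0<0).
\end{equation}
For $\Lambda=0$ either $b\propto t^{1/2}$ or $b$ is constant.

We now turn to the tachyon. In conformal time, $N=b$, the scale factor drops out and
\begin{equation}
\mathcal L=WP(c),\qquad c^2=(X^{0\prime})^2-m_{IJ}Z^{I\prime}Z^{J\prime},
\end{equation}
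where a prime is $d/d\eta$. On any branch with $P_{cc}\neq0$, the first of (\ref{eq:friedmann}) determines $c$ as a function of position. Define the effective tension
$\mathcal W(Z)=-WP_c$. Since $\varrho\,dW+WcP_{cc}\,dc=0$, we find $d\mathcal W=-(P/c)\,dW$. The Euler-Lagrange equations
\begin{equation}
\left(WP_c\frac{\partial c}{\partial Y^{A\prime}}\right)'=WP_c\frac{\partial c}{\partial Y^A}+P\,\partial_AW
\end{equation}
are then identical to those of $-\mathcal W\sqrt{(X^{0\prime})^2-m_{IJ}Z^{I\prime}Z^{J\prime}}$. The brane therefore follows an ordinary DBI trajectory with
$W$ replaced by $\mathcal W$, and $c(Z)$ fixes the rate at which it does so. In particular $E=\mathcal WX^{0\prime}/c$ is conserved.

Suppose that only the tachyon rolls, the brane sitting at a common critical point of $h$ and $\phi$, and rescale $T$ so that $m_{TT}=1$. Starting from $T=T_i$ at $\eta=0$,
\begin{equation}\label{eq:T}
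T'=c\sqrt{\frac{E^2}{\mathcal W^2}-1},\qquad \eta(T)=\int_{T_i}^T\frac{\mathcal W\,dT}{c\sqrt{E^2-\mathcal W^2}} .
\end{equation}
This gives the profile of the condensate for any potential. For $F_0$ we have $\varrho=\frac38\sqrt c\,(1-c^2)\le\frac3{10}5^{-1/4}$, so if $\rho_0>0$ then
$W$ can never fall below $\frac{10}{3}5^{1/4}\rho_0$ and the tachyon cannot condense. There is no such obstruction for $F_1$, where
\begin{equation}\label{eq:F1data}
P=\frac12-\sqrt c-\frac c2,\qquad \varrho=\frac{\sqrt c-1}{2},\qquad c=\left(1+\frac{2\rho_0}{W}\right)^2,\qquad \mathcal W=W\,\frac{W+\rho_0}{W+2\rho_0}.
\end{equation}

Finally let $\Lambda>0$, $\rho_0>0$ and $E>W(T_i)$ in the new theory, with $W$ non-increasing for $T\ge T_i$. Condensation requires a conformal time $\eta_c=\eta(\infty)$, while a universe expanding from $b=b_i$ has only
\begin{equation}\label{eq:etainf}
\eta_\infty=\int_{b_i}^\infty\frac{db}{\sqrt{H_0^2b^4+\rho_0/3M^2}}<\frac1{H_0b_i}
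\end{equation}
available. If $\eta_c<\eta_\infty$ the tachyon reaches infinity at a finite $t$. If $\eta_\infty<\eta_c$ it freezes at the finite value given by $\eta(T)=\eta_\infty$.
As $\eta_c$ is independent of $b_i$ and $\Lambda$, freezing occurs for any $T_i$ once $H_0b_i\ge1/\eta_c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short wavelength fluctuations}
The equations for the embedding take the form
\begin{equation}\label{eq:matter}
\mathcal H^{ab}_{AB}\,\partial_a\partial_bY^B=j_A(Y,\partial Y,g,\partial g),\qquad
\mathcal H^{ab}_{AB}=\frac{\partial^2\mathcal L}{\partial(\partial_aY^A)\,\partial(\partial_bY^B)} .
\end{equation}
They contain no second derivatives of $g$, and $T_{ab}$ contains none of $Y$. In a wave gauge the two sectors therefore decouple at short wavelengths.
The fluctuations of $Y$ have positive kinetic and gradient energy precisely when
\begin{equation}\label{eq:pos}
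\mathcal H^{00}_{AB}\zeta^A\zeta^B>0,\qquad -\mathcal H^{ij}_{AB}k_ik_j\zeta^A\zeta^B>0\qquad\mbox{for all }\zeta\ne0,\ k\neq0 .
\end{equation}
This is what we mean by the absence of ghosts and gradient instabilities. It is the criterion of \cite{CCP}, and is known as regular hyperbolicity in \cite{Christodoulou}.

To evaluate $\mathcal H$ at a point of an FRW solution we may set $g_{ab}=\eta_{ab}$. Choose an orthonormal target frame with $\partial_0Y=c\,e_0$ and $\partial_iY=e_i$,
and write $\delta Y=\xi e_0+\pi^ie_i+\varphi$, with $\varphi$ normal to the brane.

Let us first see why a clock is needed. Suppose that $F$ is any smooth function of the traces of powers of $g^{-1}\hat G$. For $\varphi=0$ the components of $\partial Y$ form a $4\times4$ matrix $A$,
and $g^{-1}\hat G=(\eta A)(\eta A^T)$. By cyclicity of the trace, $\mathcal L(A)=\mathcal L(A^T)$. The background is diagonal and transposition exchanges
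$\partial_0\pi^1$ with $\partial_1\xi$, so their squares have the same coefficient in $\mathcal L$. Since (\ref{eq:pos}) requires opposite signs, no such action satisfies it on any flat FRW background.
This does not conflict with \cite{dRGT, Andrews}, where a constraint removes one of the modes.

For $F_0$ we can be more precise. Take a plane wave in $\xi$ and $\pi=\pi^1$, depending on $\eta$ and $x^1$. Then
\begin{equation}
\sqrt{-\hat G}=c+\xi'+c\,\partial_1\pi,\qquad g^{ab}\hat G_{ab}=(c+\xi')^2-\pi'^2-(\partial_1\xi)^2+(1+\partial_1\pi)^2+2 ,
\end{equation}
and the quadratic part of the Lagrangian is
\begin{equation}\label{eq:L2}
\mathcal L_2=-\frac{W\sqrt c}{4}\left[\frac{15c^2-3}{8c^2}\,\xi'^2-(\partial_1\xi)^2-\pi'^2+\frac{13-c^2}{8}(\partial_1\pi)^2+\frac{3c^2+1}{4c}\,\xi'\partial_1\pi\right].
\end{equation}
We exclude the degenerate value $c^2=1/5$. The squared speeds $z=\omega^2/k^2$ obey
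\begin{equation}\label{eq:disp}
(15c^2-3)z^2+(3c^4-32c^2+5)z+c^2(13-c^2)=0 ,
\end{equation}
whose discriminant is $(c^2-1)^2(9c^4-114c^2+25)$. The last factor vanishes at $c_\pm^2=(19\pm4\sqrt{21})/3$, that is at $c^2\simeq0.223$ and $12.4$.
For $c^2<1/5$ the product of the roots is negative. For $c_-<c<c_+$ with $c\ne1$ they are complex, and for $c\ge c_+$ their sum is negative.
The frequencies are therefore all real only if $c=1$ or $1/5<c^2\le c_-^2$, and in these cases (\ref{eq:L2}) shows that $\xi$ is a ghost.
In particular every bouncing solution in (\ref{eq:b}) has $c>1$, and so has non-real frequencies at all times.

Gravity does not cure this. In a wave gauge a Fourier mode $U=(k\,\delta g,\delta g',k\,\delta Y,\delta Y')$ obeys $U'=(k\mathsf A(\eta)+O(1))U$, with $\mathsf A$ block diagonal.
If a frequency is not real at $\eta_0$, the matter block has an eigenvector $U_0$ whose eigenvalue has positive real part. Choose $\kappa>0$ smaller than all the positive real parts.
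Then $\mathsf A(\eta_0)-\kappa$ has no imaginary eigenvalues, so Lyapunov's construction gives a Hermitian $\mathsf S$ with
$\mathsf S(\mathsf A-\kappa)+(\mathsf A-\kappa)^\dagger\mathsf S>0$ near $\eta_0$, and it follows that $U_0^\dagger\mathsf SU_0>0$.
The linearised constraints for this scalar mode are solved by a conformal perturbation of the spatial metric of order $k^{-2}$ and a perturbation of the mean curvature of order $k^{-1}$,
which change $U_0$ only by $O(k^{-1})$. For large $k$ we then have $(U^\dagger\mathsf SU)'\ge2\kappa k\,U^\dagger\mathsf SU>0$ on a fixed interval.
The mode grows at least as $e^{\kappa k(\eta-\eta_0)}$, which a residual gauge mode cannot do, and the linearised initial value problem is ill-posed.

We now test (\ref{eq:pos}) for the new action. It is useful to work with $F=f(c)-\frac12B(c)u^2+\frac12D(c)\Sigma$, which includes both $F_0$ and $F_1$.
In the remainder of this section $\xi$, $\pi^i$, $\varphi$ stand for the components of the vector $\zeta$.

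For the kinetic term we shift $\partial_0Y\to ce_0+\zeta$. The foliation is unchanged, and $\hat N^2=(c+\xi)^2-\varphi^2$, $\hat N^i=\pi^i$, $\Sigma=0$.
Thus $\mathcal L/W=P(\hat N)+B\,\vec\pi^{\,2}/2\hat N$, which gives
\begin{equation}\label{eq:kin}
W^{-1}\mathcal H^{00}(\zeta,\zeta)=P_{cc}\,\xi^2+\frac Bc\,\vec\pi^{\,2}-\frac{P_c}{c}\,\varphi^2 .
\end{equation}

For the gradient term it suffices, by isotropy, to shift $\partial_1Y\to e_1+\zeta$. This tilts the foliation. Define
\begin{equation}
\psi=\frac{d\Theta(\varphi)}{d\Theta(e_0)},\qquad\theta=\frac{\xi+\psi}{c},\qquad J^2=(1+\pi^1)^2+\varphi^2 .
\end{equation}
The clock is now constant on surfaces of constant $\eta+\theta x^1$, which we use as the time coordinate. Along these surfaces $\partial_1Y=e_1+\pi^ie_i+\varphi-\psi e_0$, so that
\begin{equation}
q=1-\theta^2,\qquad N=q^{-1/2},\qquad \hat q=J^2-\psi^2,\qquad \sqrt{-\hat G}=\hat N\sqrt{\hat q}=cJ ,
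\end{equation}
while to first order $N^1=\theta$ and $\hat N^1=c\psi$. To second order we obtain
\begin{equation}
c\to cJ^{-1/3}\left[1+\tfrac23(\psi^2-\theta^2)\right],\qquad u^2=\frac{(\theta-c\psi)^2}{c^2},\qquad \Sigma=\tfrac43(\pi^1)^2+\pi_\perp^2 ,
\end{equation}
where $\pi_\perp=(\pi^2,\pi^3)$. The first two derivatives of $cJf(cJ^{-1/3})$ at $J=1$ are $\frac43\varrho-cP_c$ and $\frac19(4\varrho-c\varrho_c)$. Collecting terms,
\begin{align}\label{eq:grad}
-W^{-1}\mathcal H^{11}(\zeta,\zeta)={}&\left[\tfrac19(4\varrho-c\varrho_c)+\tfrac43cD\right](\pi^1)^2+cD\,\pi_\perp^2\nonumber\\
&+\left(\tfrac43\varrho-cP_c\right)\varphi^2+\tfrac43\varrho\,(\theta^2-\psi^2)-\frac Bc(\theta-c\psi)^2 .
\end{align}
As a check, $F_0$ has $B=\frac12c^{3/2}$ and $D=\frac12c^{-1/2}$. The dependence on the clock then cancels, and (\ref{eq:kin}) and (\ref{eq:grad}) agree with (\ref{eq:L2}).

For $F_1$ we have $B=\epsilon$, $D=1/2$, $P_{cc}>0$ and $P_c<0$, so (\ref{eq:kin}) is positive. Let us assume that
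\begin{equation}\label{eq:cond}
\rho_0\ge\tfrac32\epsilon W,\qquad \psi^2\le2\varphi^2\quad\mbox{for all }\varphi .
\end{equation}
Then $c>1$ and $\frac43\varrho\ge2\epsilon$. The first line of (\ref{eq:grad}) is positive definite in $\pi^i$, because $4\varrho-c\varrho_c=\frac74\sqrt c-2>-\frac14$.
Using $(\theta-c\psi)^2\le2\theta^2+2c^2\psi^2$, the second line is at least
\begin{equation}
\left(\tfrac43\varrho-\frac{2\epsilon}{c}\right)\theta^2+\left(-cP_c-\tfrac43\varrho-4\epsilon c\right)\varphi^2
\ \ge\ 2\epsilon\left(1-\frac1c\right)\theta^2+\left(\frac{c-\sqrt c}{6}+\frac23\right)\varphi^2 ,
\end{equation}
where we used $\epsilon\le1/12$. Since $(\theta,\pi^i,\varphi)$ determines $\zeta$, we conclude that (\ref{eq:cond}) implies (\ref{eq:pos}).

It remains to interpret the second condition in (\ref{eq:cond}). The maximum of $\psi^2/\varphi^2$ is the squared norm of the normal part of $d\Theta$ divided by $d\Theta(e_0)^2$.
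For $\Theta=X^0$ this is $1-\mathcal W^2/E^2<1$, however the brane moves. For $\Theta=T$ and the solution (\ref{eq:T}) it is $E^2/(E^2-\mathcal W^2)$. As $\mathcal W<W$,
the tachyon clock satisfies (\ref{eq:pos}) throughout the roll provided that
\begin{equation}\label{eq:window}
\rho_0\ge\tfrac32\epsilon\,W(T_i),\qquad E\ge\sqrt2\,W(T_i).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-linear stability}
We now drop all symmetry assumptions and take $\Lambda=3H_0^2>0$. Space is a three-torus, with $X^i-x^i$ periodic, and $\|\cdot\|_s$ is the Sobolev norm
$(\sum_{|\alpha|\le s}\|\partial^\alpha\cdot\|_{L^2}^2)^{1/2}$. Here $\mathcal L(Y,\partial Y,g)$ may be any covariant and Weyl invariant Lagrangian density for scalar fields.

We will use the local theory of \cite{HKM} in the following form. A quasi-linear second order system with smooth coefficients, whose principal part obeys $\mathcal H^{ab}_{AB}=\mathcal H^{ba}_{BA}$ and (\ref{eq:pos}),
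has a unique local solution for smooth data. It depends continuously on the data in $H^5\times H^4$, and can be continued as long as this norm is bounded and the
fields and their first derivatives stay in a compact subset of the region where (\ref{eq:pos}) holds.

Let us write
\begin{equation}
g_{ab}=\Omega^{-2}\gamma_{ab},\qquad \Omega=H_0\tau ,
\end{equation}
where $\tau=x^0$ decreases towards the future. Initial data consist of $g_{ij}$, the extrinsic curvature $K^i{}_j$, the fields $Y$ and their normal derivative $\partial_\perp Y$,
subject to the Einstein constraints. Placing them at $\tau=\tau_0$, with $\Omega_0=H_0\tau_0$ and $\gamma^{0a}=-\delta^a_0$, gives
\begin{equation}\label{eq:data}
\gamma_{ij}=\Omega_0^2g_{ij},\qquad \partial_\tau\gamma_{ij}=-\frac{2}{\Omega_0}\gamma_{il}\left(K^l{}_j-H_0\delta^l_j\right),\qquad \partial_\tau Y=-\frac{\partial_\perp Y}{\Omega_0}.
\end{equation}
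Let $\mathcal O$ be the open set of values of $(Y,\partial Y,\gamma)$ at which $\mathcal L$ is smooth, (\ref{eq:pos}) holds, $\gamma^{00}<0$ and $\gamma^{ij}$ is positive definite.
Fields such as $X^\mu$, which enter only through their derivatives, are omitted from the first entry. Our claim is the following.

\medskip
\emph{For every compact $\mathcal B\subset\mathcal O$ and every $L>0$ there is a $\tau_*>0$ with this property. Suppose that for some $\tau_0\le\tau_*$ the smooth data (\ref{eq:data})
take values in $\mathcal B$ and obey}
\begin{equation}\label{eq:bound}
\|\gamma_{ij}\|_5+\|\partial_\tau\gamma_{ij}\|_4+\|\partial Y\|_4+\Omega_0/M\le L .
\end{equation}
\emph{Then the solution of the field equations of (\ref{eq:S}) exists for $0<\tau\le\tau_0$, remains in $\mathcal O$, and its causal geodesics are future complete. As $\tau\to0$ the quantities $\gamma$, $Y$ and $\partial Y$
converge uniformly, and}
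\begin{equation}\label{eq:nohair}
K^i{}_j=H_0\delta^i_j+O(\tau),\qquad R^a{}_b=\Lambda\delta^a_b+O(\tau^4).
\end{equation}
\medskip

Note that $L$ need not be small and that $\tau_*$ does not depend on $H_0$. At fixed $\Omega_0$, the hypothesis $\tau_0\le\tau_*$ simply says that the Hubble rate is high enough.

To prove the claim we use the conformal wave gauge of Oliynyk \cite{Oliynyk}, who developed it for perfect fluids following \cite{Ringstrom}; the variables below are adapted from that work.
By Weyl invariance the matter equation is (\ref{eq:matter}) with $g$ replaced by $\gamma$, and contains no singular terms. Also $T_{ab}[g]=\Omega^2T_{ab}[\gamma]$. Raising indices with $\gamma$ and setting
$v^a=\gamma^{0a}+\delta^a_0$, equation (\ref{eq:ricci}) becomes
\begin{equation}\label{eq:conf}
R^{ab}[\gamma]+\frac2\tau\nabla^a\nabla^b\tau+\gamma^{ab}\left(\frac{\Box\tau}{\tau}-\frac{3v^0}{\tau^2}\right)=\frac{\Omega^2}{M^2}T^{ab}[\gamma].
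\end{equation}
With $\Gamma^a=\gamma^{cd}\Gamma^a_{cd}$ we have $\Box\tau=-\Gamma^0$ and
\begin{align}
2\nabla^a\nabla^b\tau&=-\gamma^{0c}\partial_c\gamma^{ab}+2\gamma^{c(a}\partial_cv^{b)},\\
R^{ab}[\gamma]&=\tfrac12\gamma^{cd}\partial_c\partial_d\gamma^{ab}+\gamma^{c(a}\partial_c\Gamma^{b)}+\mbox{terms quadratic in }\partial\gamma .
\end{align}
The gauge condition is $\Gamma^a=-2v^a/\tau$. It fixes $\partial_\tau v^a$ on the initial surface, with a bound in $H^4$ depending on $L$ and $\mathcal B$.
Substituting it gives reduced equations to which the local theory applies. As usual \cite{Friedrich85}, the Bianchi identity and the conservation of $T_{ab}$ imply a homogeneous
linear wave equation for $\Gamma^a+2v^a/\tau$. Its data vanish by the constraints, so a solution of the reduced equations solves (\ref{eq:conf}).

Let $r^a=v^a/\tau$, and write $\simeq$ for equality up to a smooth function of $\gamma,\partial\gamma,r,Y,\partial Y$ and $\Omega/M$.
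The terms $\gamma^{c(a}\partial_cv^{b)}/\tau$ cancel in the reduced equations, leaving
\begin{equation}
\mathcal D\gamma^{ab}+\frac2{\tau^2}\left(2\gamma^{0(a}v^{b)}-\gamma^{ab}v^0\right)\simeq0,\qquad \mathcal D=\gamma^{cd}\partial_c\partial_d+\frac2\tau\partial_\tau .
\end{equation}
In components this reads $\mathcal Dv^a\simeq2v^a/\tau^2$ and $\mathcal D\gamma^{ij}\simeq2\gamma^{ij}v^0/\tau^2$. The combination $w^{ij}=(1-v^0)\gamma^{ij}$ therefore obeys $\mathcal Dw^{ij}\simeq0$.
Now divide by $-\gamma^{00}=1-\tau r^0$, and define
\begin{equation}
\beta^i=\frac{v^i}{1-v^0},\qquad a^{ij}=\frac{\gamma^{ij}}{1-v^0},\qquad p^a=\partial_\tau v^a-r^a .
\end{equation}
Since $\beta^i\partial_ir=(\beta^i/\tau)\partial_iv\simeq0$, we arrive at
\begin{align}
\partial_\tau^2w&\simeq2\beta^i\partial_i\partial_\tau w+a^{ij}\partial_i\partial_jw+\frac2\tau\partial_\tau w,\label{eq:w}\\
\partial_\tau p&\simeq2\beta^i\partial_ip+a^{ij}\partial_i\partial_jv+\frac p\tau,\qquad
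\partial_\tau\partial_iv=\partial_ip+\frac{\partial_iv}{\tau},\qquad \partial_\tau r=\frac p\tau .\label{eq:p}
\end{align}

Fix a compact neighbourhood $\mathcal B'\subset\mathcal O$ of $\mathcal B$. Suppose that on some interval $[\tau_1,\tau_0]$ the solution takes values in $\mathcal B'$ and
\begin{equation}\label{eq:boot}
\mathcal N\equiv\|\gamma\|_4+\|\partial\gamma\|_4+\|r\|_4+\|\partial Y\|_4\le L' .
\end{equation}
Below, $C$ denotes constants which may depend on $L'$, and $C_0$ those which depend only on $L$, $\mathcal B$ and $\mathcal B'$. By the Moser inequalities $j_A$ and all the terms hidden by $\simeq$ are bounded by $C$ in $H^4$.
From (\ref{eq:matter}), $\partial_\tau\partial Y$ is bounded by $C$ in $H^3$. Hence $\gamma$, $Y$ and $\partial Y$ differ from their initial values by at most $C\tau_0$, both in $H^3$ and pointwise.

Introduce the energies
\begin{align}
\mathcal E_w^2&=\sum_{|\alpha|\le4}\int\left(|\partial^\alpha\partial_\tau w|^2+a^{ij}\,\partial^\alpha\partial_iw\cdot\partial^\alpha\partial_jw\right),\qquad
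\mathcal E_v^2=\sum_{|\alpha|\le4}\int\left(|\partial^\alpha p|^2+a^{ij}\,\partial^\alpha\partial_iv\cdot\partial^\alpha\partial_jv\right),\\
\mathcal E_Y&=\sum_{1\le|\alpha|\le4}\int\left(\mathcal H^{00}_{AB}\,\partial^\alpha\partial_\tau Y^A\,\partial^\alpha\partial_\tau Y^B-\mathcal H^{ij}_{AB}\,\partial^\alpha\partial_iY^A\,\partial^\alpha\partial_jY^B\right),
\end{align}
where the $\partial^\alpha$ are spatial derivatives. We differentiate these, use (\ref{eq:matter}), (\ref{eq:w}) and (\ref{eq:p}), and integrate by parts. The top order terms cancel, the mixed ones because
$\beta^i$ is a multiple of the identity and $\mathcal H^{0i}+\mathcal H^{i0}$ is symmetric. The first derivatives of $a$, $\beta$ and $\mathcal H$ are bounded pointwise, and the commutators are controlled by
$\|[\partial^\alpha,\mathcal H]\chi\|_{L^2}\le C\|\mathcal H\|_4\|\chi\|_3$ and likewise for $a$ and $\beta$. Keeping the singular terms explicit, we find
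\begin{equation}
|\partial_\tau\mathcal E_Y|\le C,\qquad \partial_\tau\mathcal E_w^2\ge\frac4\tau\|\partial_\tau w\|_4^2-C,\qquad \partial_\tau\mathcal E_v^2\ge\frac2\tau\mathcal E_v^2-C\mathcal E_v .
\end{equation}
These have the favourable sign for decreasing $\tau$. The one dangerous term comes from the last of (\ref{eq:p}), which gives $\partial_\tau\|r\|_4\ge-\|p\|_4/\tau\ge-\mathcal E_v/\tau$.
However it is exactly compensated by $\partial_\tau\mathcal E_v\ge\mathcal E_v/\tau-C$, so that for almost every $\tau$
\begin{equation}
\partial_\tau\left(\mathcal E_v+\|r\|_4\right)\ge-C .
\end{equation}
Therefore each of $\mathcal E_Y$, $\mathcal E_w^2$ and $\mathcal E_v+\|r\|_4$ is at most $C_0+C\tau_0$.

By (\ref{eq:pos}) the initial coefficients $\mathcal H^{ij}$ satisfy G\aa rding's inequality with constants $C_0$. This survives a pointwise change of size $C\tau_0$ when $\tau_0$ is small, and so
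$\|\partial Y\|_4^2\le C_0(\mathcal E_Y+\|\partial Y\|_3^2)$. The other energies control $\partial w$, $\partial_iv$ and $\partial_\tau v=p+r$ in $H^4$, from which we recover $\gamma$.
Thus $\mathcal N\le C_0$ once $C\tau_0$ is sufficiently small. We now choose $L'=2C_0$, and then $\tau_*$ small enough for these estimates to hold and for the
fields to stay in the interior of $\mathcal B'$. Our assumptions are strictly improved, so by continuity and the local theory they hold on all of $(0,\tau_0]$.

The bounds on the $\tau$ derivatives give uniform convergence. The extrinsic curvatures of the two metrics are related by
$K^i{}_j=H_0\sqrt{1-v^0}\,\delta^i_j+\Omega K^i{}_j[\gamma]$, and $v=O(\tau)$. Together with $T^a{}_b[g]=\Omega^4T^a{}_b[\gamma]$ this gives (\ref{eq:nohair}).

Finally consider a causal geodesic with affine parameter $s$ and momentum $\ell_a$, so that $\gamma^{ab}\ell_a\ell_b=-\mu^2/\Omega^2$ with $\mu=0$ or $1$.
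Then $|\gamma^{0b}\ell_b|$ is comparable to $|\vec\ell\,|+\mu/\Omega$, which also bounds $|\ell_0|$ up to a constant. The geodesic equation
\begin{equation}
\frac{d\ell_i}{d\tau}=-\frac{\partial_i\gamma^{ab}\,\ell_a\ell_b}{2\gamma^{0b}\ell_b}
\end{equation}
gives $|d\vec\ell/d\tau|\le C(|\vec\ell\,|+\mu/\Omega)$, and so $|\vec\ell\,|=O(1+|\ln\tau|)$. Hence $d\tau/ds=\Omega^2\gamma^{0b}\ell_b=O(\tau)$, and $\tau=0$ lies at infinite affine distance. This proves the claim.

Let us apply it to the brane. Take a solution of the new theory which obeys (\ref{eq:window}) and has $\eta_\infty<\eta_c$. By (\ref{eq:T}) and (\ref{eq:F1data}) the tachyon and all the velocities have finite limits,
and (\ref{eq:cond}) continues to hold in the limit. The whole trajectory therefore lies in the interior of a compact $\mathcal B\subset\mathcal O$. On a late slice choose $\Omega_0=1/b$. Then
\begin{equation}
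\tau_0=\frac1{H_0b},\qquad\gamma_{ij}=\delta_{ij},\qquad\partial_\tau\gamma_{ij}=-2b(H-H_0)\delta_{ij}=O(b^{-3}),\qquad\partial_\tau Y=-Y' .
\end{equation}
Thus (\ref{eq:bound}) holds strictly, with a fixed $L$, while $\tau_0\to0$. Pick a slice with $\tau_0<\tau_*$. By continuous dependence over the finite interval leading up to it, in a wave gauge adapted to the background,
all nearby solutions satisfy the hypotheses there too. We have obtained our main result.

\medskip
\emph{Consider the action (\ref{eq:S}) with $F=F_1$, $\Theta=T$ and $\Lambda>0$, and any smooth positive potential which is non-increasing for $T\ge T_i$.
Every expanding solution (\ref{eq:b}), (\ref{eq:T}) obeying (\ref{eq:window}) and $\eta_\infty<\eta_c$ is non-linearly stable to the future. That is, all smooth data which satisfy the constraints and are
sufficiently close to it in $H^5\times H^4$ evolve into a future geodesically complete universe obeying (\ref{eq:nohair}), in which the tachyon tends to a finite limiting profile.}
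\medskip

For $\Theta=X^0$ the same argument needs no lower bound on $E$. It applies to any expanding homogeneous solution along which $\rho_0\ge\frac32\epsilon W$ and $Z^I$ stays in a compact region,
including a tachyon released from rest and a brane moving through the bulk.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
We have found that a Weyl invariant non-BPS brane gravitates as radiation, while moving through the bulk as a DBI brane of modified tension. For the action of \cite{Ward} the resulting
cosmologies are unstable, and the bounce in particular has an ill-posed linearised initial value problem. For the action (\ref{eq:F1}), which reduces to the same DBI theory when the metric is auxiliary,
exponential expansion is an attractor of the full non-linear equations. It was anticipated in \cite{Ward} that the tachyon would have to be tuned to remain near the origin. We see that it may start anywhere on the slope
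and roll relativistically, since (\ref{eq:window}) and the freezing condition are only inequalities.

The expansion is nevertheless driven by $\Lambda$, and it does not end. It was suggested in \cite{Ward} that motion of the brane through the bulk might terminate it. Equation (\ref{eq:friedmann}) rules this out, because
$\ddot b$ stays positive in an expanding universe once it has become so, whatever the brane does. A graceful exit must therefore break the Weyl invariance of $\mathcal L$.

This remains a toy model. We constructed (\ref{eq:F1}) to meet the requirements of classical equivalence and stability, and have not derived it from string theory. The tachyon is a good clock only while its
gradient is timelike, and we have not required the sound cones to lie inside the light cone of $g$. Our stability result also does not follow the solutions with $\eta_c\le\eta_\infty$ through the end of condensation, where
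$c$ diverges. It would be interesting to understand that limit, and to restore the world-volume gauge field.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Sen} A.~Sen, ``Tachyon dynamics in open string theory,'' arXiv:hep-th/0410103.
\bibitem{Gibbons} G.~W.~Gibbons, ``Cosmological evolution of the rolling tachyon,'' arXiv:hep-th/0204008.
\bibitem{KL} L.~Kofman and A.~Linde, ``Problems with tachyon inflation,'' arXiv:hep-th/0205121.
\bibitem{AZH} M.~Abou Zeid and C.~M.~Hull, ``Geometric actions for D-branes and M-branes,'' arXiv:hep-th/9802179.
\bibitem{AZ} M.~Abou-Zeid, ``Actions for curved branes,'' arXiv:hep-th/0001127.
\bibitem{Ward} J.~Ward, ``An alternative approach to tachyon cosmology,'' arXiv:0901.0080.
\bibitem{BD} D.~G.~Boulware and S.~Deser, Phys.\ Rev.\ D {\bf 6}, 3368 (1972).
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, ``Resummation of massive gravity,'' arXiv:1011.1232.
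\bibitem{Andrews} M.~Andrews, G.~Goon, K.~Hinterbichler, J.~Stokes and M.~Trodden, ``Massive gravity coupled to Galileons is ghost free,'' arXiv:1303.1177.
\bibitem{MV} S.~Mukohyama and M.~S.~Volkov, ``The Ogievetsky-Polubarinov massive gravity and the benign Boulware-Deser mode,'' arXiv:1808.04292.
The action $F_0$ at constant tension is their case $n=1$, $s=-1/2$.
\bibitem{CCP} M.~Celoria, D.~Comelli and L.~Pilo, ``On the 6th mode in massive gravity,'' arXiv:1711.10424.
\bibitem{Dubovsky} S.~L.~Dubovsky, ``Phases of massive gravity,'' arXiv:hep-th/0409124.
\bibitem{Friedrich} H.~Friedrich, Commun.\ Math.\ Phys.\ {\bf 107}, 587 (1986); J.\ Diff.\ Geom.\ {\bf 34}, 275 (1991).
\bibitem{Ringstrom} H.~Ringstr\"om, Invent.\ Math.\ {\bf 173}, 123 (2008).
\bibitem{LVK} C.~L\"ubbe and J.~A.~Valiente Kroon, ``A conformal approach for the analysis of the non-linear stability of pure radiation cosmologies,'' arXiv:1111.4691.
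\bibitem{Oliynyk} T.~A.~Oliynyk, ``Future stability of the FLRW fluid solutions in the presence of a positive cosmological constant,'' arXiv:1505.00857.
\bibitem{LM} C.~L\"ubbe and F.~C.~Mena, ``Asymptotic structure and stability of spatially homogeneous space-times with a positive cosmological constant,'' arXiv:2302.01726, Table 1.
\bibitem{SenTime} A.~Sen, ``Time and tachyon,'' arXiv:hep-th/0209122.
\bibitem{Christodoulou} D.~Christodoulou, \emph{The Action Principle and Partial Differential Equations} (Princeton University Press, 2000).
\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato and J.~E.~Marsden, Arch.\ Rational Mech.\ Anal.\ {\bf 63}, 273 (1977).
\bibitem{Friedrich85} H.~Friedrich, Commun.\ Math.\ Phys.\ {\bf 100}, 525 (1985).
\end{thebibliography}

\end{document}
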